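\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{parskip,fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exa}[defi]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[defi]{Remark}

\newcommand{\bk}{\Bbbk}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\EQ}{\mathrm{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ptr}{\mathrm{ptr}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\Boxt}{\mathbin{\Box}}
\newcommand{\tBox}{\mathbin{\widetilde{\Box}}}
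\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tev}{\overline{\mathrm{ev}}}
\newcommand{\tcoev}{\overline{\mathrm{coev}}}
\newcommand{\Tube}{\mathrm{Tube}(\cx)}
\newcommand{\cj}[1]{{}^{u}#1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}

\title{Partial traces and the braided structure of tube algebra representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jaklitsch and Yamashita that the representations of the tube algebra of a spherical semisimple multitensor category $\cx$ are braided equivalent to the Drinfeld center of $\Ind\cx$.
The relations defining their tensor product turn out to span the kernel of a partial trace, and no coherence axiom has to be checked directly.
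We also point out that the ribbon categories of dualizable objects need not be semisimple, contrary to the original statement.
\end{abstract}

\tableofcontents

\section{Introduction}

Ocneanu's \emph{tube algebra}~\cite{Ocn94} turns the computation of a Drinfeld center into a problem about modules.
For fusion categories, the equivalence between tube algebra modules and central objects goes back to Izumi~\cite{Izu00} and M\"uger~\cite{Mug03}.
It was later extended to categories with infinitely many simple objects, where one has to use the center of the ind-completion~\cite{GJ16,PSV18,NY18}.

These results concern the underlying linear categories.
A tensor product and a braiding defined on the modules themselves were constructed by Das, Ghosh, and Gupta~\cite{DGG14} for planar algebras, and by Jaklitsch and Yamashita~\cite{JY25} for an arbitrary spherical semisimple multitensor category $\cx$.
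The main theorem of~\cite{JY25} identifies the resulting braided category with $\cz(\Ind\cx)$.
Its proof develops a graphical calculus of dual bases and uses it to show that the associator and the braiding are well defined and invertible, to verify the pentagon and hexagon axioms, and to construct duals.
It then compares the outcome with the center, taking the linear equivalence from~\cite{NY18}.

In this paper we prove that theorem (Theorem~\ref{thm:main} below), for the same structure maps, without these verifications.
We first write each representation as $\Hom(-,X)$ for a central object $X$.
The generators of the product of two representations then form the space of tubes with target $X\ot Y$, and the comparison map becomes a partial trace on this space.
Bending one strand shows that the defining relations span its kernel (Proposition~\ref{prop:psi}).
Three identities (Lemma~\ref{lem:key}) show that the associator and braiding of~\cite{JY25} are those of the center, so they are automatically well defined and coherent.
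The linear equivalence is proved along the way, and only definitions are taken from~\cite{JY25}.

One part of the original statement has to be corrected.
In~\cite[Theorem 5.3]{JY25} the categories of dualizable objects are called semisimple tensor categories.
Semisimplicity fails already for $\mathbb{Z}$-graded vector spaces, and the unit is simple only for indecomposable $\cx$; see Example~\ref{ex:jordan}.
Everything else is proved here in the generality in which it was stated.

Several ingredients are known.
The tube category, or horizontal trace, and its rotation isomorphisms appear in~\cite{BHLZ17,Har19,MS21}, and its description by coends in~\cite{Lan24}.
Reading off a half-braiding from a module by the Yoneda lemma is the method of Hardiman~\cite{Har19} and Lan~\cite{Lan24}.
It is close to the description of centers by a monad~\cite{DS07,BV12}, whose action map is our partial trace, and to the convolution model of Pastro and Street~\cite{PS08}.
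The idea of reducing to tubes with trivial label occurs in~\cite[Proposition 4.7]{JY25}.
Our contribution is the direct computation of the relations, and its use in place of the coherence checks.

Section~\ref{sec:prelim} fixes conventions and records a lemma on partial traces.
Section~\ref{sec:tubes} introduces the spaces of tubes.
Section~\ref{sec:reps} writes the structure maps of~\cite{JY25} without bases, and Section~\ref{sec:center} proves the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spherical multitensor categories}

Our general references are~\cite{EGNO,TV17}.
Throughout, $\cx$ is a spherical semisimple multitensor category over an algebraically closed field $\bk$, taken to be strict and strictly pivotal.
It may have infinitely many simple objects.
Write $\un=\bigoplus_{i\in\Gamma}\un_i$ with $\un_i$ simple, and $\cx_{ij}=\un_i\ot\cx\ot\un_j$.
Objects of $\bigoplus_i\cx_{ii}$ are called \emph{diagonal}.
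Let $\Irr\cx$ be a set of representatives of the simple objects, and $\rI\subset\Irr\cx$ the subset of diagonal ones.

We abbreviate $x\ot y$ to $xy$ for objects.
Juxtaposed morphisms are composed, and in a tensor product of morphisms an object stands for its identity.
The duality morphisms are
\[
\ev_x\colon\bar x x\to\un,\qquad \coev_x\colon\un\to x\bar x,\qquad
\tev_x=\ev_{\bar x},\qquad \tcoev_x=\coev_{\bar x}.
\]
Sphericality means that the left and right traces of an endomorphism in $\cx_{ij}$ are the same scalar.
The dimension $\rd_x$ of a simple object is nonzero, so the trace pairing is nondegenerate.
A \emph{decomposition} of $x$ is a finite family $v_j\colon z_j\to x$, $w_j\colon x\to z_j$ with $z_j\in\Irr\cx$ that exhibits $x$ as $\bigoplus_j z_j$.

\subsection{Ind-completion and partial traces}

Objects of $\Ind\cx$ are arbitrary direct sums of simple objects.
We denote them by capital letters, and objects of $\cx$ by small letters.
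The tensor product and the functors $\Hom(c,-)$ commute with direct sums.
By semisimplicity, $V\mapsto\Hom(-,V)$ is an equivalence from $\Ind\cx$ to the category of linear functors from $\cx^{\mathrm{op}}$ to vector spaces, and evaluation gives isomorphisms
\begin{equation}\label{eq:ss}
\bigoplus_{a\in\Irr\cx}\Hom(a,U)\ot a\cong U,\qquad
\bigoplus_{a,b\in\Irr\cx}\Hom(a,U)\ot\Hom(b,V)\ot ab\cong UV.
\end{equation}

\emph{Bending} is the bijection
\[
\Hom(xU,V)\to\Hom(U,\bar xV),\qquad F\mapsto F^\sharp=(\bar x\ot F)(\tcoev_x\ot U).
\]
The (left) \emph{partial trace} of $F\colon xU\to xV$ is $\ptr_x(F)=(\ev_x\ot V)F^\sharp\colon U\to V$.
We freely use its standard properties, valid in any pivotal setting:
\begin{gather*}
\ptr_x\bigl((x\ot h)F(x\ot k)\bigr)=h\,\ptr_x(F)\,k,\qquad \ptr_x(F\ot h)=\ptr_x(F)\ot h,\\
\ptr_\un=\id,\qquad \ptr_{xy}=\ptr_y\circ\ptr_x,\qquad
\ptr_x\bigl((g\ot V)G\bigr)=\ptr_y\bigl(G(g\ot U)\bigr),
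\end{gather*}
where $g\colon y\to x$ and $G\colon xU\to yV$ in the last formula.

\begin{lem}\label{lem:yoneda}
Every family of linear maps $\Hom(xc,V)\to\Hom(c,X)$ that is natural in $c\in\cx$ has the form $F\mapsto\ptr_x(\gamma F)$ for a unique morphism $\gamma\colon V\to xX$.
\end{lem}
\begin{proof}
By bending and the Yoneda lemma, the family is $F\mapsto\mu F^\sharp$ for a unique $\mu\colon\bar xV\to X$.
By duality, $\mu=(\ev_x\ot X)(\bar x\ot\gamma)$ for a unique $\gamma$, and then $\mu F^\sharp=\ptr_x(\gamma F)$.
\end{proof}

\subsection{Drinfeld center}

An object of $\cz(\Ind\cx)$ is an object $X\in\Ind\cx$ with a \emph{half-braiding}, that is, morphisms $\gamma_x=\gamma^X_x\colon Xx\to xX$, natural in $x\in\cx$, such that
\begin{equation}\label{eq:half}
\gamma_\un=\id,\qquad \gamma_{xy}=(x\ot\gamma_y)(\gamma_x\ot y).
\end{equation}
Each $\gamma_x$ is automatically invertible, with inverse
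\begin{equation}\label{eq:sigma}
\sigma_x=(\tev_x\ot Xx)(x\ot\gamma_{\bar x}\ot x)(xX\ot\tcoev_x).
\end{equation}
Indeed, naturality of $\gamma$ with respect to $\tcoev_x$ and $\tev_x$, together with~\eqref{eq:half}, reduces $\gamma_x\sigma_x$ and $\sigma_x\gamma_x$ to the snake relations.
Both $\gamma$ and $\sigma$ extend uniquely from $\cx$ to $\Ind\cx$ by direct sums; $\sigma$ is what~\cite{JY25} calls the half-braiding.
Naturality for $\un_i\to\un$ shows that $X$ is diagonal.

Morphisms in the center are those commuting with the half-braidings.
The tensor product has $\gamma^{XY}_x=(\gamma^X_x\ot Y)(X\ot\gamma^Y_x)$, and the braiding is $\sigma^Y_X\colon XY\to YX$.
The full subcategory $\cz(\cx)$ of objects with $X\in\cx$ is pivotal, with duals computed in $\cx$.
Its standard twist is the right partial trace of $\sigma^X_X$, whose inverse is $\ptr_X(\gamma^X_X)$; see~\cite[Sections 3.3 and 5.2]{TV17}.

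\section{Spaces of tubes}\label{sec:tubes}

\subsection{The tube category}

\begin{defi}
For $c\in\cx$ and $V\in\Ind\cx$, the \emph{space of tubes} $\rT(c,V)$ is spanned by symbols $[x,f]$, with $x\in\cx$ and $f\colon xc\to Vx$, which are linear in $f$ and satisfy
\begin{equation}\label{eq:slide}
[x,(V\ot g)f]=[y,f(g\ot c)]\qquad(g\colon y\to x,\quad f\colon xc\to Vy).
\end{equation}
Composition $\rT(b,V)\times\rT(c,b)\to\rT(c,V)$ is given by $[x,f]\cdot[y,g]=[xy,(f\ot y)(x\ot g)]$.
\end{defi}

Composition respects~\eqref{eq:slide} and is associative.
We obtain a category $\rT$ with the same objects as $\cx$, and a functor $\cx\to\rT$, $h\mapsto[\un,h]$.
We usually write $h$ for $[\un,h]$.
By semisimplicity,
\begin{equation}\label{eq:simple-labels}
\rT(c,V)\cong\bigoplus_{x\in\Irr\cx}\Hom(xc,Vx),
\end{equation}
where $[x,f]$ corresponds to $\sum_j(V\ot w_j)f(v_j\ot c)$ for a decomposition of $x$.

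For $a,b\in\cx$ we have the \emph{rotations}
\[
r_{a,b}=[a,\id_{aba}]\in\rT(ba,ab),\qquad
s_{a,b}=[\bar a,(b\ot\coev_a)(\ev_a\ot b)]\in\rT(ab,ba),
\]
and we put $t_a=r_{a,\un}\in\rT(a,a)$.

\begin{lem}\label{lem:rot}
We have $s_{a,b}=r_{a,b}^{-1}$ and $t_{ab}=r_{a,b}\cdot r_{b,a}$. Moreover, $t_a\cdot\varphi=\varphi\cdot t_b$ for all $\varphi\in\rT(b,a)$.
\end{lem}
\begin{proof}
The two composites of $r_{a,b}$ and $s_{a,b}$ are
\[
[a\bar a,(ab\ot\coev_a)(a\ot\ev_a\ot b)]\quad\text{and}\quad[\bar aa,(b\ot\coev_a\ot a)(\ev_a\ot ba)].
\]
Applying~\eqref{eq:slide} with $g=\coev_a$ and $g=\ev_a$, respectively, turns them into snakes.
The formula for $t_{ab}$ is immediate.
Finally, \eqref{eq:slide} with $g=f$ gives $t_a\cdot[x,f]=[ax,a\ot f]=[xb,f\ot b]=[x,f]\cdot t_b$.
\end{proof}

\subsection{The tube algebra}\label{sec:tube-alg}

The \emph{tube algebra} is $\Tube=\bigoplus_{a,b\in\rI}\rT(b,a)$, and $\Rep\Tube$ is the category of right modules satisfying $M=\bigoplus_{a\in\rI}M.\id_a$.
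If $a\in\cx_{jk}$ with $j\ne k$, then $\Hom(\un_ia,a\un_i)=0$ for all $i$, so $\id_a=0$ in $\rT$.
Every object of $\rT$ is therefore a finite direct sum of objects in $\rI$.
Consequently we may regard representations as linear functors $M$ from $\rT^{\mathrm{op}}$ to vector spaces, with $M(a)=M.\id_a$ for $a\in\rI$.
We write $m.\varphi\in M(b)$ for the action of $\varphi\in\rT(b,a)$ on $m\in M(a)$.

\begin{rem}\label{rem:norm}
In~\cite{JY25}, a tube element is a morphism $f\colon xb\to ax$ with $x$ simple, and the product of $f$ and $g\colon yc\to by$ is $\star_{xy}(F)$, where $F=(f\ot y)(x\ot g)$.
The operation $\star_{xy}$ inserts dual bases for the trace pairing and multiplies by $\rd_x\rd_y$.
For a decomposition of $xy$, such bases are given by $w_j$ and $\rd_{z_j}^{-1}v_j$, so that
\[
\star_{xy}(F)=\sum_j\frac{\rd_x\rd_y}{\rd_{z_j}}\,(a\ot w_j)F(v_j\ot c).
\]
Hence the rescaling $f\mapsto\rd_x[x,f]$ sends $\star_{xy}(F)$ to $\rd_x\rd_y[xy,F]$.
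By~\eqref{eq:simple-labels}, it identifies their tube spaces and products with ours.
We always use this identification.
\end{rem}

\section{Tube algebra representations}\label{sec:reps}

This section contains only definitions, namely those of~\cite[Section 4]{JY25} in the above notation.
We do not assume that the associator and the braiding are well defined.

\subsection{Tensor product}

For representations $M$ and $N$, put
\[
(M\tBox N)(c)=\bigoplus_{a,b\in\rI}M(a)\ot N(b)\ot\rT(c,ab),
\]
with $\rT$ acting on the last factor.
We write $\langle m,n;\pi\rangle$ for an elementary tensor.
The notation is extended to arbitrary $a,b\in\cx$ by
\begin{equation}\label{eq:expand}
\langle m,n;\pi\rangle=\sum_{j,k}\langle m.v_j,\,n.v'_k;\,(w_j\ot w'_k)\cdot\pi\rangle,
\end{equation}
using decompositions of $a$ and $b$.
The result does not depend on their choice, as~\eqref{eq:free} below makes evident.

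For $u,b\in\cx$ and $n\in N(b)$, define
\[
\alpha_{u,b}=ub\ot\tcoev_u\colon ub\to(ub\bar u)u,\qquad
\cj{n}=n.[\bar u,\ev_u\ot b\bar u]\in N(ub\bar u).
\]
For $f\colon ua\to a'u$ and $g\colon ub\to b'u$, let $f*g=(a'\ot g)(f\ot b)\colon uab\to a'b'u$.

\begin{defi}
The \emph{tensor product} $M\Boxt N$ is the quotient of $M\tBox N$ by the relations
\begin{align}
\langle m'.[u,f],\,n;\,\pi\rangle&\sim\langle m',\,\cj{n};\,[u,f*\alpha_{u,b}]\cdot\pi\rangle,\label{eq:R1}\\
\langle m,\,n'.[u,g];\,\pi\rangle&\sim\langle\cj{m},\,n';\,[u,\alpha_{u,a}*g]\cdot\pi\rangle.\label{eq:R2}
\end{align}
Here $u\in\Irr\cx$ and $a,a',b,b'\in\rI$, the morphisms $f,g$ are as above, $\pi\in\rT(c,ab)$, and $m,m',n,n'$ lie in $M(a),M(a'),N(b),N(b')$, respectively.
\end{defi}

The relations are stable under $\pi\mapsto\pi\cdot\varphi$, so $M\Boxt N$ is a representation.
It is functorial in $M$ and $N$ through the first two entries of $\langle m,n;\pi\rangle$.

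\subsection{Associator, unit, braiding, and twist}

The \emph{trivial representation} is $\mathbb{I}(a)=\Hom(a,\un)$, with $m.[x,f]=\ptr_x((m\ot x)f)$.
The remaining data are the following assignments, for $m\in M(a)$, $n\in N(b)$, $l\in L(d)$, $f\colon uc\to abu$, $\rho\in\rT(e,cd)$, and $\pi\in\rT(c,ab)$:
\begin{align}
\mathrm{A}_{M,N,L}\colon\ &\bigl\langle\langle m,n;[u,f]\rangle,\,l;\,\rho\bigr\rangle\mapsto
\bigl\langle m,\,\langle n,\cj{l};\id\rangle;\,[u,f*\alpha_{u,d}]\cdot\rho\bigr\rangle,\label{eq:A}\\
\mathbf{l}_M\colon\ &m\mapsto\langle\id_\un,m;\id_a\rangle,\qquad\quad
\mathbf{r}_M\colon\ m\mapsto\langle m,\id_\un;\id_a\rangle,\label{eq:U}\\
\mathrm{B}_{M,N}\colon\ &\langle m,n;\pi\rangle\mapsto\langle n,\,m.t_a;\,s_{a,b}\cdot\pi\rangle,\label{eq:B}\\
\Theta_M\colon\ &m\mapsto m.t_a^{-1}.\label{eq:Theta}
\end{align}
A representation is \emph{locally finite} if $\bigoplus_{a\in\rI}M(a)$ is finite-dimensional.
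These form the full subcategory $\Rep^{\mathrm{l.f.}}\Tube$.

\begin{rem}\label{rem:dictionary}
Let us match these formulas with the pictures in~\cite{JY25}.
Their relation (4.3) reads
\[
m'.f\ot n\ot\pi\sim\sum_j\rd_{z_j}\;m'\ot n.\frac{\bar\beta_j}{\rd_u}\ot\star_{ux}\bigl(((f*\beta^j)\ot x)(u\ot\pi)\bigr),
\]
where $\pi\colon xc\to abx$, and $\beta^j$, $\bar\beta_j$ run through dual bases of $\Hom(ub,zu)$ and $\Hom(\bar uz,b\bar u)$ for all simple $z$.
A decomposition of $ub\bar u$ provides such bases:
\[
\beta^j=(w_j\ot u)\alpha_{u,b},\qquad \bar\beta_j=\rd_{z_j}^{-1}(\ev_u\ot b\bar u)(\bar u\ot v_j).
\]
By Remark~\ref{rem:norm}, their vector $\rd_{z_j}\,n.\bar\beta_j/\rd_u$ is our $(\cj{n}).v_j$.
Their sum is thus the expansion~\eqref{eq:expand}, and their relation is $\rd_u\rd_x$ times~\eqref{eq:R1}.
The same substitution turns their relation (4.4) into~\eqref{eq:R2}, and their Definition 4.8 into~\eqref{eq:A}.

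Their twist elements $\tau_a$ and $\tau_a^{-1}$ (Definition 4.20 and Lemma 4.21) rescale to $s_{a,\un}=t_a^{-1}$ and $t_a$.
The picture in their Definition 4.22 is the morphism $(b\ot\coev_a\ot x)(\ev_a\ot bx)(\bar a\ot\pi)$, with the label $\bar ax$ resolved by dual bases and with a factor $\rd_x$.
It rescales to $s_{a,b}\cdot\rd_x[x,\pi]$, which gives~\eqref{eq:B}.
The unit and the unitors are those of their Section 4.3.
\end{rem}

\section{Comparison with the Drinfeld center}\label{sec:center}

\subsection{The linear equivalence}

For $X\in\cz(\Ind\cx)$, put $\EQ(X)(a)=\Hom(a,X)$ and
\begin{equation}\label{eq:action}
m.[x,f]=\ptr_x\bigl(\gamma_x(m\ot x)f\bigr).
\end{equation}
After the rescaling of Remark~\ref{rem:norm}, this is the assignment of~\cite[(5.1)]{JY25}.
Note that $\EQ(\un)=\mathbb{I}$.

\begin{prop}\label{prop:linear}
Formula~\eqref{eq:action} defines an equivalence of linear categories $\EQ\colon\cz(\Ind\cx)\to\Rep\Tube$.
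\end{prop}
\begin{proof}
The restriction of a representation along $\cx\to\rT$ is isomorphic to $\Hom(-,X)$ for some $X\in\Ind\cx$.
We show that the extensions of this functor to $\rT$ correspond bijectively to the half-braidings on $X$.

Suppose an extension is given.
By~\eqref{eq:ss}, $\Hom(xc,Xx)=\bigoplus_{a\in\Irr\cx}\Hom(a,X)\ot\Hom(xc,ax)$.
So $(m\ot x)f\mapsto m.[x,f]$ defines linear maps $\Hom(xc,Xx)\to\Hom(c,X)$, natural in $c$.
Lemma~\ref{lem:yoneda} gives a unique $\gamma_x$ such that~\eqref{eq:action} holds for simple $a$, and hence for all $a$.

It remains to decide for which families $(\gamma_x)_x$ formula~\eqref{eq:action} defines an extension.
There are three conditions.
Each is an equality of partial traces on a spanning set of morphisms $F$, so the uniqueness in Lemma~\ref{lem:yoneda} applies.
\begin{enumerate}[(i)]
\item The condition $m.[\un,h]=mh$ says that $\gamma_\un=\id$.
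\item With $F=(m\ot y)f$, the two sides of~\eqref{eq:slide} act on $m$ as $\ptr_x(\gamma_x(X\ot g)F)$ and $\ptr_x((g\ot X)\gamma_yF)$.
These $F$ span $\Hom(xc,Xy)$, so~\eqref{eq:slide} is respected exactly when $\gamma$ is natural.
\item With $F=(m\ot xy)(f\ot y)(x\ot g)$, we have
\[
(m.[x,f]).[y,g]=\ptr_{xy}\bigl((x\ot\gamma_y)(\gamma_x\ot y)F\bigr),\qquad
m.([x,f]\cdot[y,g])=\ptr_{xy}(\gamma_{xy}F).
\]
Every $k\colon xyc\to axy$ equals $(f\ot y)(x\ot g)$ for $f=\tev_x\ot ax$ and $g=k^\sharp$, so these $F$ span $\Hom(xyc,Xxy)$.
Hence associativity is equivalent to $\gamma_{xy}=(x\ot\gamma_y)(\gamma_x\ot y)$.
\end{enumerate}
Finally, a natural transformation $\Hom(-,X)\to\Hom(-,Y)$ on $\cx$ is composition with a unique $h\colon X\to Y$.
With $F=(m\ot x)f$, we have
\[
h\,(m.[x,f])=\ptr_x\bigl((x\ot h)\gamma^X_xF\bigr),\qquad (hm).[x,f]=\ptr_x\bigl(\gamma^Y_x(h\ot x)F\bigr).
\]
So $h$ is a map of representations exactly when it commutes with the half-braidings.
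\end{proof}

\subsection{The monoidal structure}

Let $X,Y\in\cz(\Ind\cx)$.
For $m\colon a\to X$ and $n\colon b\to Y$, the morphism $m\ot n$ is a vector in $\EQ(XY)(ab)$, on which tubes act.

\begin{lem}\label{lem:key}
Let $u,a,a',b,b'\in\cx$ be arbitrary.
For $f\colon ua\to a'u$ and $g\colon ub\to b'u$, and for morphisms $m\colon a\to X$, $m'\colon a'\to X$, $n\colon b\to Y$, $n'\colon b'\to Y$, we have
\begin{align}
(m'.[u,f])\ot n&=(m'\ot\cj{n}).[u,f*\alpha_{u,b}],\label{eq:K1}\\
m\ot(n'.[u,g])&=(\cj{m}\ot n').[u,\alpha_{u,a}*g],\label{eq:K2}\\
\sigma^Y_X(m\ot n)&=\bigl(n\ot(m.t_a)\bigr).s_{a,b}.\label{eq:K3}
\end{align}
\end{lem}
\begin{proof}
By~\eqref{eq:action} and a snake relation, $\cj{n}=(\tev_u\ot Y)(u\ot\gamma^Y_{\bar u})(u\ot n\ot\bar u)$.
Comparing with~\eqref{eq:sigma}, we obtain
\begin{equation}\label{eq:conj}
(\cj{n}\ot u)\,\alpha_{u,b}=\sigma^Y_u(u\ot n).
\end{equation}

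Put $F=\gamma^X_u(m'\ot u)f\colon ua\to uX$, so that $m'.[u,f]=\ptr_u(F)$.
By~\eqref{eq:conj},
\begin{equation}\label{eq:core}
(m'\ot\cj{n}\ot u)(f*\alpha_{u,b})=(X\ot\sigma^Y_u)(m'\ot u\ot n)(f\ot b)=\sigma^{XY}_u(F\ot n).
\end{equation}
Thus the right side of~\eqref{eq:K1} is $\ptr_u(F\ot n)=\ptr_u(F)\ot n$, as required.

Similarly, put $G=\gamma^Y_u(n'\ot u)g\colon ub\to uY$.
By~\eqref{eq:conj} for $m$, the right side of~\eqref{eq:K2} is the partial trace of
\[
(\gamma^X_u\ot Y)(X\ot G)(\sigma^X_u\ot b)(u\ot m\ot b)=(u\ot\sigma^X_Y)(G\ot X)(u\ot\gamma^X_b)(u\ot m\ot b),
\]
where the equality is the naturality of $\gamma^X$ with respect to $G$.
This partial trace is
\[
\sigma^X_Y\bigl(\ptr_u(G)\ot X\bigr)\gamma^X_b(m\ot b)=m\ot\ptr_u(G)=m\ot(n'.[u,g]).
\]

For the last identity, we compute
\begin{equation}\label{eq:rot-act}
\begin{aligned}
(m\ot n).r_{a,b}&=\ptr_a\Bigl(\bigl(\gamma^X_a(m\ot a)\ot Y\bigr)\bigl(a\ot\gamma^Y_a(n\ot a)\bigr)\Bigr)\\
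&=\bigl((m.t_a)\ot Y\bigr)\gamma^Y_a(n\ot a)=\gamma^Y_X\bigl(n\ot(m.t_a)\bigr).
\end{aligned}
\end{equation}
Now compose with $\sigma^Y_X$ and act by $s_{a,b}=r_{a,b}^{-1}$.
These operations commute because $\sigma^Y_X$ is a morphism in the center, and~\eqref{eq:K3} follows.
\end{proof}

\begin{prop}\label{prop:psi}
The assignment
\begin{equation}\label{eq:psi}
\Psi_{X,Y}\colon\EQ(X)\Boxt\EQ(Y)\to\EQ(XY),\qquad\langle m,n;\pi\rangle\mapsto(m\ot n).\pi
\end{equation}
is a well-defined natural isomorphism of representations.
\end{prop}
\begin{proof}
The assignment is natural and commutes with the action of $\rT$.
It respects the relations by~\eqref{eq:K1} and~\eqref{eq:K2}.
By~\eqref{eq:ss} and~\eqref{eq:simple-labels}, the generators can be identified with a single space of tubes:
\begin{equation}\label{eq:free}
(\EQ(X)\tBox\EQ(Y))(c)\cong\rT(c,XY),\qquad\langle m,n;\pi\rangle\mapsto(m\ot n)\cdot\pi.
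\end{equation}
This formula, and hence~\eqref{eq:psi}, also holds for the extended symbols~\eqref{eq:expand}.
The space $\rT(c,XY)$ is spanned by the tubes $[u,\sigma^{XY}_uH]$, with $u$ simple and $H\colon uc\to uXY$, and $\Psi$ sends such a tube to $\ptr_u(H)$.
It also sends $[\un,k]$ to $k$ for every $k\colon c\to XY$.
So $\Psi$ is bijective once we know that
\begin{equation}\label{eq:reduce}
[u,\sigma^{XY}_uH]\sim[\un,\ptr_u(H)].
\end{equation}

Take $\pi=h\in\Hom(c,ab)$ in the relation~\eqref{eq:R1}.
By~\eqref{eq:core}, that relation is exactly~\eqref{eq:reduce} for
\[
H=(F\ot n)(u\ot h),\qquad F=\gamma^X_u(m'\ot u)f.
\]
As $a'$, $m'$, and $f$ vary, the morphisms $F$ span $\Hom(ua,uX)$, so the $F^\sharp$ span $\Hom(a,\bar uuX)$.
By~\eqref{eq:ss} for the diagonal objects $\bar uuX$ and $Y$, the morphisms $H^\sharp=(F^\sharp\ot n)h$ then span $\Hom(c,\bar uuXY)$.
Hence these $H$ span $\Hom(uc,uXY)$, which proves~\eqref{eq:reduce}.
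\end{proof}

\begin{rem}
The map~\eqref{eq:psi} is the map of~\cite[(5.2)]{JY25}.
In their normalization it carries a factor $\rd_x$, where $x$ is the label of $\pi$.
This factor is missing from their display (5.2), but is present when they evaluate the map in (5.3).
Our proof also shows that~\eqref{eq:R2} is a consequence of~\eqref{eq:R1}.
\end{rem}

\subsection{Coherence}

\begin{prop}\label{prop:coherence}
The assignments~\eqref{eq:A}--\eqref{eq:Theta} are well defined and make $(\Rep\Tube,\Boxt,\mathbb{I})$ a braided monoidal category with twist.
The pair $(\EQ,\Psi)$ is a braided monoidal equivalence, and on $\cz(\cx)$ it carries the standard twist to $\Theta$.
\end{prop}
\begin{proof}
By Propositions~\ref{prop:linear} and~\ref{prop:psi}, there are unique associativity, unit, and braiding constraints for $\Boxt$ such that $(\EQ,\Psi)$, with the identity $\mathbb{I}=\EQ(\un)$, is a braided monoidal equivalence.
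They satisfy the pentagon, triangle, and hexagon axioms because those of the center do.
We claim that they are given on representatives by~\eqref{eq:A}--\eqref{eq:B}.
These formulas are compatible with isomorphisms of representations, so we may take $M=\EQ(X)$, $N=\EQ(Y)$, and $L=\EQ(Z)$.
It is then enough to compare images under $\Psi$.

The two sides of~\eqref{eq:A} are sent by $\Psi(\Psi\Boxt\id)$ and $\Psi(\id\Boxt\Psi)$ to
\[
\bigl(((m\ot n).[u,f])\ot l\bigr).\rho\qquad\text{and}\qquad
\bigl((m\ot n\ot\cj{l}).[u,f*\alpha_{u,d}]\bigr).\rho.
\]
These agree by~\eqref{eq:K1} for the pair $XY$, $Z$.
Both vectors in~\eqref{eq:U} are sent to $m$.
By~\eqref{eq:K3}, the right side of~\eqref{eq:B} is sent to $\sigma^Y_X\,\Psi\langle m,n;\pi\rangle$.
This proves the claim.

By Lemma~\ref{lem:rot}, $\Theta$ is a natural automorphism of the identity functor.
So $\Theta_{\EQ(X)}=\EQ(\theta_X)$ for a natural automorphism $\theta$ of the identity of $\cz(\Ind\cx)$, characterized by $\theta_X^{-1}m=m.t_a$.
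Using $t_{ab}=r_{a,b}\cdot r_{b,a}$ and applying~\eqref{eq:rot-act} twice, we get
\[
(m\ot n).t_{ab}=\gamma^Y_X\gamma^X_Y\bigl((m.t_a)\ot(n.t_b)\bigr).
\]
By~\eqref{eq:ss}, this means $\theta_{XY}=(\theta_X\ot\theta_Y)\sigma^X_Y\sigma^Y_X$.
Hence $\theta$ and $\Theta$ are twists.
If $X\in\cx$, taking $m=\id_X$ gives $\theta_X^{-1}=\ptr_X(\gamma^X_X)$, so $\theta_X$ is the standard twist.
\end{proof}

\subsection{Dualizable objects}

\begin{prop}\label{prop:ribbon}
An object $X\in\cz(\Ind\cx)$ is dualizable if and only if $X\in\cx$, if and only if $\EQ(X)$ is locally finite.
The standard twist makes $\cz(\cx)$ a ribbon category.
\end{prop}
\begin{proof}
The second equivalence is clear from~\eqref{eq:ss}, and objects of $\cz(\cx)$ are dualizable.
Conversely, if $X$ has a dual $X'$, the coevaluation $\un\to XX'$ factors through $X_0X'$ for a direct summand $X_0\in\cx$ of $X$.
The snake relation then factors $\id_X$ through $X_0$, so $X\in\cx$.

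Let $X\in\cz(\cx)$ and $\gamma=\gamma^X_X$.
Duality exchanges left and right partial traces and takes $\gamma$ to $\gamma^{\bar X}_{\bar X}$.
So the ribbon condition $\theta_{\bar X}=\overline{\theta_X}$ says that $\ptr_X(\gamma)$ equals the right partial trace $\ptr^{\mathrm{r}}_X(\gamma)$.
The objects $X$ and $XX$ are diagonal, so their left and right traces agree in $\End(\un)$ by sphericality.
For any $h\in\End_\cx(X)$, naturality of the half-braiding gives
\[
\tr\bigl(\ptr_X(\gamma)\,h\bigr)=\tr\bigl(\gamma\,(X\ot h)\bigr)=\tr\bigl((h\ot X)\,\gamma\bigr)=\tr\bigl(h\,\ptr^{\mathrm{r}}_X(\gamma)\bigr).
\]
Since the trace is cyclic and the trace pairing of $\cx$ is nondegenerate, the two partial traces coincide.
\end{proof}

Together, these propositions give the main theorem.

\begin{thm}\label{thm:main}
For every spherical semisimple multitensor category $\cx$, the data $(\Boxt,\mathbb{I},\mathrm{A},\mathrm{B},\Theta)$ make $\Rep\Tube$ a braided monoidal category with twist, and~\eqref{eq:action} and~\eqref{eq:psi} define a braided monoidal equivalence
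\[
\EQ\colon\cz(\Ind\cx)\xrightarrow{\ \simeq\ }\Rep\Tube.
\]
On dualizable objects it restricts to an equivalence of ribbon multitensor categories
\[
\cz(\cx)\xrightarrow{\ \simeq\ }\Rep^{\mathrm{l.f.}}\Tube.
\]
These are tensor categories if and only if $\cx$ is indecomposable.
\end{thm}
\begin{proof}
The first statement is Proposition~\ref{prop:coherence}.
The second follows from it and Proposition~\ref{prop:ribbon}, since finite-dimensional modules form a locally finite abelian category.
Finally, $(\lambda_i)_i\in\End_\cx(\un)=\bk^\Gamma$ is a morphism in the center exactly when $\lambda_i=\lambda_j$ for all $i,j$ with $\cx_{ij}\ne0$.
So the unit of $\cz(\cx)$ has endomorphism algebra $\bk$ exactly when $\cx$ is indecomposable.
\end{proof}

\begin{rem}
In~\cite{JY25} the set $\rI$ may be enlarged by non-simple objects of the categories $\cx_{ii}$, and the theorem remains true.
The category of representations is unchanged, by Section~\ref{sec:tube-alg}.
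The relations with $u=\un_i$ and with $f$, $g$ identities express each new generator as in~\eqref{eq:expand}, so the new tensor product is a quotient of the old one.
By Lemma~\ref{lem:key}, the isomorphism $\Psi$ factors through this quotient, so the two products coincide.
\end{rem}

We close with a standard example, which shows that the word ``semisimple'' cannot be added to the conclusion of Theorem~\ref{thm:main}.

\begin{exa}\label{ex:jordan}
Let $\cx$ be the spherical category of finite-dimensional $\mathbb{Z}$-graded vector spaces, with simple objects $\delta_k$.
Put $X=\un\oplus\un$ and $J=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
Under the identifications $X\delta_k=\delta_k\oplus\delta_k=\delta_kX$, the matrices $\gamma_{\delta_k}=J^k$ define a half-braiding.
The endomorphism algebra of this central object is the commutant of $J$, which is $\bk[\epsilon]/(\epsilon^2)$.
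Hence neither $\cz(\cx)$ nor $\Rep^{\mathrm{l.f.}}\Tube$ is semisimple.
In characteristic $p$ the same example works with $\mathbb{Z}/p$, so finiteness alone is not enough either.
\end{exa}

Semisimplicity of the two categories is thus an additional property, which $\EQ$ transfers in both directions.
It holds in the classical case: by~\cite[Theorem 3.16]{Mug03}, $\cz(\cx)$ is semisimple whenever $\cx$ is a spherical fusion category with $\sum_{x\in\Irr\cx}\rd_x^2\ne0$.

\end{document}
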